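\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\rhobar}{\overline\rho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Mat}{\mathrm M}

\title{Crystalline lifts in singular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
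Let $K$ be a finite unramified extension of $\Q_p$, with $p$ odd. We give a criterion for an arbitrary $n$-dimensional mod $p$ representation of $\Gal_K$ to have a crystalline lift with prescribed regular Hodge--Tate weights. The weights may spread over an interval much longer than $p$, provided that any two of them are either congruent or far apart modulo $p$. For such weights, the existence of a lift depends only on the restriction to inertia and descends along unramified extensions.

As a consequence, for $p\geq 2n-1$, we prove the conjecture of Bhatt, Gee and Kisin on reductions of crystalline representations for every regular restricted weight lying at distance at least $n$ from each wall that does not contain it. This includes the Steinberg weight. No genericity is asked of the residual representation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

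The local side of the weight part of Serre's conjecture asks which Hodge--Tate weights occur among the crystalline lifts of a given representation $\rhobar:\Gal_K\to\GL_n(\overline\F_p)$. Two predictions guide its study. First, Gee, Herzig and Savitt expect the Serre weights of $\rhobar$ to depend only on its restriction to inertia \cite[\S1.6]{GHS}. Second, Bhatt, Gee and Kisin have shown that the inertial weights of the reduction of a crystalline representation are linked to its Hodge--Tate weights. They conjecture that, for restricted weights, there is no other constraint \cite{BGK}.

In arbitrary dimension, little is known about either prediction once the weights leave an interval of length $p$. The results of \cite{FL}, \cite{Bar}, \cite{BLL} and \cite{PY} stay within such an interval. The local models of Le, Le Hung, Levin and Morra \cite{LLHLM} reach all restricted alcoves, but only for generic parameters. They exclude the \emph{singular} weights, for which two Hodge--Tate weights are congruent modulo $p$. The most singular one is the Steinberg weight $(0,p,\dots,(n-1)p)$.

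We treat here weights that are as singular as one likes. Let $\mu$ be a regular Hodge type, and let $h$ be the largest difference between two weights at the same embedding. We call $\mu$ \emph{non-resonant} if no such difference, zero included, is congruent modulo $p$ to an integer in $[1,h/(p-1)]$.

\begin{thmi}[\emph{cf.} Theorem \ref{thm:inertia}]\label{thm:A}
Let $p$ be odd, $K/\Q_p$ unramified and $\mu$ a regular non-resonant Hodge type. Let $\rhobar:\Gal_K\to\GL_n(\overline\F_p)$ be any continuous representation. Whether $\rhobar$ has a crystalline lift of type $\mu$ depends only on $\rhobar|_{I_K}$, and is unchanged by a finite unramified extension of $K$.
\end{thmi}

Here $\rhobar$ may be wildly ramified, and its constituents may be equal or differ by the cyclotomic character. When the Weyl module attached to $\mu$ is irreducible modulo $p$, having a crystalline lift of type $\mu$ is what it means for this module to be a Serre weight of $\rhobar$ in the Breuil--M\'ezard formulation \cite[\S1.4]{GHS}. Theorem~\ref{thm:A} therefore confirms the first prediction for the Steinberg weight as soon as $p>n$.

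\begin{thmi}[\emph{cf.} Theorem \ref{thm:BGK}]\label{thm:B}
Let $p\geq 2n-1$ and let $K/\Q_p$ be unramified. Let $\mu$ be a restricted Hodge type in which no difference of two weights at the same embedding is congruent to one of $1,\dots,n-1$ modulo $p$. Then every tame representation with an inertial weight $\lambda\uparrow\mu$ has a crystalline lift of type $\mu$.
\end{thmi}

This is the conjecture of Bhatt--Gee--Kisin for these weights. Together with their theorem, it determines all the tame representations of $\Gal_{\Q_p}$ that have a lift of Steinberg weight (Corollary~\ref{cor:St}). We do not settle either prediction in full: weights that come close to a wall without lying on it are not covered (see Remark~\ref{rem:limit}).

Following Kisin \cite{Ki}, we study Galois representations through a space of lattices. It is cut out by few equations in an explicit flat scheme. Non-resonance makes the lattice unique, so the dimension theorem of Emerton and Gee \cite{EG} bounds the special fibre, and every point lifts. Comparing a number of equations with a dimension in this way is also the principle of \cite{BIP} and \cite{BLL}. What remains is to find the diagonal points of the local model. For Iwahori level this question was solved by Boixeda Alvarez \cite{BA}, and we borrow his reduction to a transversality statement.

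Section~\ref{sec:motiv} fixes the notation and states the conjecture. Section~\ref{sec:tools} collects what we need about Wach modules. The lifting criterion and Theorem~\ref{thm:A} are proved in Section~\ref{sec:method}. In Section~\ref{sec:restricted} we apply the criterion to restricted weights and obtain Theorem~\ref{thm:B}.

\section{Motivations: the conjecture of Bhatt--Gee--Kisin}\label{sec:motiv}

\subsection{Notation}

Let $p$ be an odd prime, $n\geq2$ and $\F=\overline\F_p$. Let $K/\Q_p$ be unramified of degree $f$, with absolute Galois group $\Gal_K$ and inertia group $I_K$. Its embeddings into $\overline\Q_p$ are indexed by $j\in\Z/f\Z$ by means of Frobenius. The letter $\cO$ denotes the ring of integers of a sufficiently large finite extension of $\Q_p$. All representations are continuous, and the cyclotomic character has Hodge--Tate weight $1$.

A \emph{Hodge type} is a family $\mu=(\mu_j)_j$ of nondecreasing sequences $\mu_j=(\mu_{j,1},\dots,\mu_{j,n})$ of integers. It is \emph{regular} if the sequences are increasing, and \emph{restricted} if $1\leq\mu_{j,i+1}-\mu_{j,i}\leq p$ for all $i,j$. Twisting by a crystalline character, we may and do assume $\mu_{j,1}=0$ for all $j$. We put $h=\max_j\mu_{j,n}$.

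\begin{defn}
The type $\mu$ is \emph{non-resonant} if $\mu_{j,i}-\mu_{j,i'}\not\equiv m\pmod p$ for all $j,i,i'$ and all integers $m$ with $1\leq m\leq h/(p-1)$.
\end{defn}

We allow $i=i'$, so the condition forces $h<p(p-1)$. Under this bound, any type whose weights are multiples of $p$ is non-resonant.

\subsection{Inertial weights and linkage}

\begin{defn}
A Hodge type $\lambda$ is an \emph{inertial weight} of $\rhobar$ if there are a finite unramified extension $K'/K$ and crystalline characters $\chi_1,\dots,\chi_n$ of $\Gal_{K'}$ such that $\rhobar|_{I_K}\simeq\bigoplus_i\overline\chi_i|_{I_K}$ and $\bigoplus_i\chi_i$ has weights $\lambda_j$ at every embedding above $j$.
\end{defn}

For $K=\Q_p$, this says that $\rhobar|_{I_K}$ is isomorphic to
$$\tau(\lambda,w)=\bigoplus_{i=1}^n\omega_r^{\sum_{l=0}^{r-1}p^l\lambda_{w^l(i)}}$$
for some permutation $w$. Here $r$ is the order of $w$ and $\omega_r$ is a fundamental character of level $r$.

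Let $x\in\Z^n$ and $i<i'$. An elementary move replaces $(x_i,x_{i'})$ by $(x_i+c,x_{i'}-c)$, where $c\geq0$ and $c\equiv x_{i'}-x_i\pmod p$. For Hodge types, we write $\lambda\uparrow\mu$ if each $\lambda_j$ is obtained from $\mu_j$ by a sequence of such moves.

\begin{thm}[{\cite[Theorem 1.2]{BGK}}]\label{thm:nec}
Let $\rho$ be a crystalline representation of $\Gal_{\Q_p}$ of type $\mu$. Then $\rhobar^{\rm ss}$ has an inertial weight $\lambda\uparrow\mu$.
\end{thm}

\begin{conj}[{\cite[\S1]{BGK}}]
If $\mu$ is restricted and $\lambda\uparrow\mu$, then every $\tau(\lambda,w)$ arises from the reduction of a crystalline representation of type $\mu$.
\end{conj}

We use linkage only through the next lemma. For $\ell,\nu\in\Z^n$, write $\ell\leq\nu$ if the two vectors have the same sum and, for every set $S$ of indices, $\sum_{i\in S}\ell_i$ is at most the sum of the $|S|$ largest entries of $\nu$. For $x\in\Z^n$ and $0\leq m<p$, put
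$$x^{(m)}=\big(\lceil (x_i-m)/p\rceil\big)_{1\leq i\leq n},\qquad\text{so that}\quad x=\sum_m x^{(m)}.$$
Write $x\preceq y$ if $x^{(m)}\leq y^{(m)}$ for all $m$. This relation does not depend on the order of the entries.

\begin{lem}\label{lem:link}
If $\lambda\uparrow\mu$, then $\lambda_j\preceq\mu_j$ for all $j$.
\end{lem}

\begin{proof}
An elementary move has the form $(x_i,x_{i'})\mapsto(x_{i'}-ep,\,x_i+ep)$ with $x_{i'}-ep\geq x_i$. It therefore adds a nonnegative integer to the $i$-th entry of $x^{(m)}$ and subtracts it from the $i'$-th. The total sum is preserved and the initial partial sums do not decrease. We conclude because $\lambda_j^{(m)}$ and $\mu_j^{(m)}$ are nondecreasing.
\end{proof}

\section{Tools from the theory of Wach modules}\label{sec:tools}

This section recalls Berger's description of crystalline lattices. It then proves two elementary facts: a Wach module is determined by finite data, and non-resonant Wach lattices are unique.

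\subsection{Reminders}

The ring $\Z_p[[X]]$ carries the usual actions of $\varphi$ and of $\Gamma=\Z_p^\times$. Let $\gamma\in\Gamma$ be the element $1+p$. As in \cite{Wa}, the invariants under the torsion subgroup of $\Gamma$ form the ring $\Z_p[[u]]$, where
$$d=\sum_{b\in\F_p}(1+X)^{[b]},\qquad u=d-p.$$
Up to units of $\Z_p[[X]]$, we have $u=X^{p-1}$ and $d=\varphi(X)/X$. It follows that
$$\varphi(u)\in ud^{p-1}\,\Z_p[[u]],\qquad \gamma(u)-u\in ud\,\Z_p[[u]].$$
Since $\log(1+X)$ has a simple zero along $d=0$, the element $\gamma$ acts on $(d)/(d^2)$ by $1+p$. Modulo $p$ we obtain $d=u$, $\varphi(u)=u^p$ and $\gamma(u)=u-u^2+O(u^3)$.

\begin{lem}\label{lem:eta}
In $\F_p((u))$ we have $\gamma(1/u)=1/u+1+\eta u$ with $\eta\in\F_p[[u]]^\times$.
\end{lem}

\begin{proof}
Only the invertibility of $\eta$ needs proof. Modulo $p$, the series $\gamma^p(X)-X$ has $X$-adic valuation $p^2$. So $\gamma^p(u)-u$ has $X$-adic valuation $p^2+p-2$, that is, $u$-adic valuation $p+2$. Hence
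$$(\gamma-1)^{p-1}(\eta u)=(\gamma^p-1)(1/u)$$
has valuation $p$. As $\gamma-1$ raises valuations, $\eta$ is a unit.
\end{proof}

Let $R$ be $\cO$ or an $\F_p$-algebra. We extend $\varphi$ and $\gamma$ to $R[[u]]$, $R$-linearly.

\begin{defn}
A \emph{Wach module} over $R$ is a family $N=(N_j)_{j\in\Z/f\Z}$ of free $R[[u]]$-modules of rank $n$, equipped with semilinear automorphisms $\gamma$ that are trivial on $N_j/uN_j$, and with $\gamma$-equivariant identifications $(\varphi^*N_{j-1})[1/d]=N_j[1/d]$. It has \emph{height at most $h$} if $d^h\varphi^*N_{j-1}\subset N_j\subset\varphi^*N_{j-1}$ for all $j$.
\end{defn}

Choose bases. Let $G_j$ be the matrix of $\gamma$ on $N_j$, and let $B_j$ express the basis of $N_j$ in that of $\varphi^*N_{j-1}$. Equivariance reads
\begin{equation}\label{eq:comm}
G_j=B_j^{-1}\,\varphi(G_{j-1})\,\gamma(B_j).
\end{equation}
A lattice has \emph{type} $\nu\in\Z^n$ relative to another if its elementary divisors at $d$ are the $d^{\nu_i}$. The following is \cite[\S\S II.1, III.2, III.4]{Be}, after taking invariants under the torsion of $\Gamma$ and decomposing along the embeddings of $K$.

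\begin{thm}[Berger]\label{thm:Berger}
Stable $\cO$-lattices $T$ in $n$-dimensional crystalline representations of $\Gal_K$ are equivalent to Wach modules $N$ over $\cO$. The weights of $T$ at $j$ are the type of $N_j$ relative to $\varphi^*N_{j-1}$. The \'etale $(\varphi,\Gamma)$-module of the reduction of $T$ is obtained by reducing $N$ and inverting $u$.
\end{thm}

We write $D(\rhobar)=\bigoplus_jD_j$ for the \'etale $(\varphi,\Gamma)$-module of $\rhobar$. A \emph{Wach lattice} in it is a Wach module $N$ over $\F$ with $N[1/u]=D(\rhobar)$. Being a lattice, it is defined over a finite field.

\begin{thm}[{Emerton--Gee \cite[Theorem 6.5.1]{EG}}]\label{thm:EG}
The reduced moduli stack $\cX$ of \'etale $(\varphi,\Gamma)$-modules of rank $n$ for $K$ is an algebraic stack of finite presentation over $\F_p$. Its dimension is $f\delta$, where $\delta=n(n-1)/2$.
\end{thm}

\subsection{Truncation and uniqueness}

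From now on we fix an integer $k$ with $k(p-1)>h$. The first lemma is proved by successive approximation under Frobenius, as is done for Breuil--Kisin modules in \cite{PR} and \cite[\S3.1]{CDM}.

\begin{lem}\label{lem:trunc}
Let $B_j\in\Mat_n(R[[u]])$ be matrices with $d^hB_j^{-1}\in\Mat_n(R[[u]])$. Let $G_j\in1+u\Mat_n(R[[u]])$ satisfy \eqref{eq:comm} modulo $u^k\Mat_n(R[[u]])$. Then there is a unique family $G'_j\equiv G_j\pmod{u^k}$ satisfying \eqref{eq:comm}. An endomorphism of the resulting Wach module that vanishes modulo $u^k$ is zero.
\end{lem}

\begin{proof}
Let $\mathfrak a=(p,u)$. Suppose that $Z$ has entries in $u^k\mathfrak a^m$. Then $B_j^{-1}\varphi(Z)\gamma(B_j)$ and $B_j^{-1}\varphi(Z)B_j$ have entries in $u^kd^{k(p-1)-h}\mathfrak a^m\subset u^k\mathfrak a^{m+1}$. Both assertions follow from the contraction principle.
\end{proof}

On a Wach module over $\F$, the operator $\Theta=u^{-1}(1-\gamma)$ induces a linear endomorphism of each $N_j/uN_j$.

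\begin{prop}\label{prop:unique}
Let $\mu$ be non-resonant. Then $D(\rhobar)$ contains at most one Wach lattice of height at most $h$ such that, for each $j$, the eigenvalues of $\Theta$ on $N_j/uN_j$ are among the $\mu_{j,i}$ modulo $p$.
\end{prop}

\begin{proof}
Let $N$ and $N'$ be two such lattices. Let $m_j$ be the least integer with $u^{m_j}N'_j\subset N_j$. The inclusions
$$u^{m_j+h}\varphi^*N'_{j-1}\subset u^{m_j}N'_j\subset N_j\subset\varphi^*N_{j-1}$$
give $pm_{j-1}\leq m_j+h$. Hence $\max_jm_j\leq h/(p-1)$.

Multiplication by $u^{m_j}$ induces a nonzero map $\iota:N'_j/uN'_j\to N_j/uN_j$. From $\gamma(u^m)=u^m(1-mu+O(u^2))$ we get $\Theta\iota=\iota(\Theta+m_j)$. So $m_j$ is congruent to a difference $\mu_{j,i}-\mu_{j,i'}$, and non-resonance forces $m_j\leq0$. Thus $N'\subset N$, and by symmetry $N'=N$.
\end{proof}

\section{A method for producing crystalline lifts}\label{sec:method}

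In this section $\mu$ is regular. We attach a local model to each $\mu_j$, prove that the local models detect the existence of lifts, and deduce Theorem~\ref{thm:A}.

\subsection{The local model}

For a $\Z_p$-algebra $R$, put $\Lambda=R[u]^n$ and
$$\G(R)=1+u\Mat_n(R[u]/u^k),\qquad H(R)=\GL_n(R[u]/u^k).$$
These are smooth $\Z_p$-schemes of relative dimensions $(k-1)n^2$ and $kn^2$. Let $\Gr$ be the projective $\Z_p$-scheme of $R[u]$-modules $L$ with $d^h\Lambda\subset L\subset\Lambda$ and $\Lambda/L$ locally free over $R$. When $R$ is $\cO$ or an $\F_p$-algebra, we identify $\Lambda$ and $L$ with their $u$-adic completions.

Since $\varphi(u^k)$ is divisible by $u^kd^h$, each $G\in\G(R)$ defines a semilinear automorphism
$$\gamma_G=\varphi(G)\circ\gamma$$
of $\Lambda/u^kd^h\Lambda$. Over $\cO$ or $\F$ we let it act on $\Lambda[1/u]$ by choosing any lift of $G$. The group $H$ acts on $\G\times\Gr$ by change of basis:
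$$(G,L)\cdot P=\big(P^{-1}G\gamma(P),\ \varphi(P)^{-1}L\big).$$

\begin{defn}
Let $\nu$ be an increasing sequence of $n$ integers in $[0,h]$. The \emph{local model} $M(\nu)$ is the reduced closure in $\G\times\Gr$ of the set of points $(G,L)$ of characteristic zero such that $L$ has type $\nu$ and is stable under $\gamma_G$.
\end{defn}

\begin{lem}\label{lem:model}
\begin{enumerate}
\item The scheme $M(\nu)$ is $H$-stable and flat over $\Z_p$. Its generic fibre consists exactly of the points in the definition. It is geometrically irreducible of dimension $(k-1)n^2+\delta$.
\item On $M(\nu)$, the operator $\gamma_G$ preserves $L$ and is trivial on $L/uL$.
\item At an $\F$-point of $M(\nu)$, the eigenvalues of $u^{-1}(1-\gamma_G)$ on $L/uL$ are the $\nu_i$ modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We work over $\G_{\Q_p}$. The operator $\gamma_G$ acts on $d^i\Lambda/d^{i+1}\Lambda$ by $(1+p)^i$, and these scalars are distinct. Choose a generator $t$ of the ideal $(d)$ of $\Q_p[u]/d^h$ with $\gamma(t)=(1+p)t$. The module $V$ of fixed vectors in $\Lambda/d^h\Lambda$ maps isomorphically onto $\Lambda/d\Lambda$, and $\Lambda/d^h\Lambda=\bigoplus_{i<h}t^iV$ is the decomposition into eigenspaces.

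The stable lattices of type $\nu$ are therefore the $\bigoplus_it^iF_i$, where $F_\bullet$ is an increasing filtration of $V$ with jumps at the $\nu_i$. They form the image of an injective proper morphism from the product of $\G_{\Q_p}$ with the variety of complete flags. This describes the generic fibre. Flatness and $H$-stability follow, since $M(\nu)$ is its closure and $H$ is smooth.

(2) These are closed conditions. They hold in characteristic zero, because there $L$ agrees with $\Lambda$ near $u=0$.

(3) By flatness the point lifts to an $\cO$-point. In a basis of the lifted lattice, $\gamma_G$ has matrix $1-u\Theta(u)$ with $\Theta(u)\in\Mat_n(\cO[[u]])$. By the proof of (1), its value at $u=-p$ has eigenvalues $(1+p)^{\nu_i}$. So the eigenvalues of $\Theta(-p)$ reduce to the $\nu_i$.
\end{proof}

\subsection{The lifting criterion}

\begin{defn}
A Wach module over $\F$ is \emph{$\mu$-admissible} if it has height at most $h$ and $(G_{j-1}\bmod u^k,\,B_j\Lambda)\in M(\mu_j)(\F)$ for all $j$.
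\end{defn}

By Lemma~\ref{lem:model}, this does not depend on the bases. By the same lemma, Proposition~\ref{prop:unique} applies to $\mu$-admissible lattices.

\begin{thm}\label{thm:crit}
Let $\mu$ be regular and non-resonant. A representation $\rhobar$ has a crystalline lift of type $\mu$ if and only if $D(\rhobar)$ contains a $\mu$-admissible Wach lattice.
\end{thm}

The proof uses an auxiliary scheme. Let $\widetilde Y$ parametrize the families $(G_{j-1},L_j,\beta_j)_{j\in\Z/f\Z}$ in which $(G_{j-1},L_j)\in M(\mu_j)$ and $\beta_j$ is a basis of $L_j/u^kL_j$. It is an $H^f$-torsor over $\prod_jM(\mu_j)$. By Lemma~\ref{lem:model}(2), the matrix of $\gamma_{G_{j-1}}$ in the basis $\beta_j$ is a point of $\G$. Let $Y\subset\widetilde Y$ be the closed subscheme on which this matrix equals $G_j$ for all $j$.

The scheme $\widetilde Y$ is flat over $\Z_p$, and $Y$ is cut out in it by $f(k-1)n^2$ equations. Hence
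\begin{equation}\label{eq:lower}
\dim\cO_{Y,y}\geq1+f(\delta+kn^2)
\end{equation}
at every closed point $y$ of the special fibre. The group $H^f$ acts on $Y$ by change of bases, with $\beta_j$ sent to $\varphi(P_{j-1})^{-1}\beta_jP_j$.

\begin{lem}\label{lem:upper}
We have $\dim Y_\F\leq f(\delta+kn^2)$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be an affine open subset of the reduced scheme underlying $Y_\F$. Over $\mathcal U$, lift each $\beta_j$ to a basis $B_j$ of $L_j$. Lemma~\ref{lem:trunc} gives a family of Wach modules $N_y$, which are $\mu$-admissible. Inverting $u$ gives a morphism $\mathcal U\to\cX_\F$, $y\mapsto D_y$. By Theorem~\ref{thm:EG}, it is enough to show that the fibre product $\mathcal U_y$ of $\mathcal U$ with the point $D_y$ has dimension at most $fkn^2$, for each $y\in\mathcal U(\F)$.

Put $e=\dim_\F\End(D_y)$. The nonempty fibres of $\mathcal U_y\to\mathcal U$ are torsors under the automorphism group of $D_y$, so they have dimension at most $e$. By Proposition~\ref{prop:unique}, any isomorphism $D_{y'}\simeq D_y$ carries $N_{y'}$ onto $N_y$. The image of $\mathcal U_y$ is thus contained in the $H^f$-orbit of $y$.

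For the same reason, the automorphisms of $D_y$ preserve $N_y$. They span $\End(D_y)$, so all endomorphisms preserve $N_y$. By Lemma~\ref{lem:trunc}, reduction modulo $u^k$ embeds $\End(D_y)$ as a subalgebra of $\Mat_n(\F[u]/u^k)^f$. Its group of units has dimension $e$ and fixes $y$. The orbit of $y$ therefore has dimension at most $fkn^2-e$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The Wach module of a crystalline lift of type $\mu$ gives $\cO$-points of the $M(\mu_j)$. Its reduction is thus $\mu$-admissible.

Conversely, a $\mu$-admissible lattice $N$, with matrices $G_j$ and $B_j$ over a finite field, gives a point $y\in Y(\F)$. By \eqref{eq:lower} and Lemma~\ref{lem:upper}, $p$ is not nilpotent in the local ring of $Y$ at $y$. So $y$ lifts to a point $(\widetilde G_{j-1},\widetilde L_j,\widetilde\beta_j)_j$ of $Y(\cO)$, for $\cO$ large enough. Choose a basis $\widetilde B_j$ of $\widetilde L_j$ that lifts both $B_j$ and $\widetilde\beta_j$. Lemma~\ref{lem:trunc} yields a Wach module over $\cO$, and by the uniqueness in that lemma it reduces to $N$. It has type $\mu$ by Lemma~\ref{lem:model}(1). We conclude by Theorem~\ref{thm:Berger}.
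\end{proof}

\subsection{Application to the restriction to inertia}

If $K'/K$ is finite unramified, we still write $\mu$ for the Hodge type that equals $\mu_j$ at each embedding of $K'$ above $j$.

\begin{thm}\label{thm:inertia}
Let $\mu$ be regular and non-resonant.
\begin{enumerate}
\item Let $K'/K$ be finite unramified. Then $\rhobar$ has a crystalline lift of type $\mu$ if and only if $\rhobar|_{\Gal_{K'}}$ has one.
\item Suppose $\rhobar_1|_{I_K}\simeq\rhobar_2|_{I_K}$. Then $\rhobar_1$ has a crystalline lift of type $\mu$ if and only if $\rhobar_2$ has one.
\end{enumerate}
\end{thm}

\begin{proof}
(1) One direction is clear. Put $r=[K':K]$. The module $D(\rhobar|_{\Gal_{K'}})$ is the family $(D_{j\bmod f})_{j\in\Z/fr\Z}$, with the same operators. If $\rhobar|_{\Gal_{K'}}$ has a lift, this module contains a $\mu$-admissible lattice $(N_j)_j$. The shifted family $(N_{j+f})_j$ is another one. So $N_{j+f}=N_j$ by Proposition~\ref{prop:unique}, and we obtain a $\mu$-admissible lattice in $D(\rhobar)$. Theorem~\ref{thm:crit} applies.

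(2) After conjugation, $\rhobar_1$ and $\rhobar_2$ agree on $I_K$. They have finite image, so some power of a Frobenius element acts trivially in both. They thus agree on $\Gal_{K'}$ for some finite unramified $K'/K$, and we apply (1).
\end{proof}

\begin{rem}\label{rem:limit}
For a resonant type, Wach lattices of height at most $h$ can move in families. Such families occur for Breuil--Kisin modules too, where a projective line of lattices changes the deformation ring \cite[\S4]{CDM}. The proof of Lemma~\ref{lem:upper} then breaks down, and we do not know whether Theorem~\ref{thm:inertia}(2) still holds.
\end{rem}

\section{The method applied to restricted weights}\label{sec:restricted}

We now assume $p\geq2n-1$ and $\mu$ restricted. Then $h\leq p(n-1)<n(p-1)$, so we may take $k=n$. Until \S\ref{ssec:end} we work at a single embedding and drop the index $j$. We assume
\begin{equation}\label{eq:gap}
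\mu_i-\mu_{i'}\not\equiv1,\dots,n-1\pmod p\qquad\text{for all }i,i'.
\end{equation}
For $\lambda\in\Z^n$, let $u^\lambda$ be the diagonal matrix with entries $u^{\lambda_i}$. Our aim is the following statement.

\subsection{The diagonal points of the local model}

\begin{prop}\label{prop:fixed}
Let $\lambda\in\Z^n$ satisfy $\lambda\preceq\mu$, and let $G\in\G(\F)$ be diagonal. Then $(G,u^\lambda\Lambda)\in M(\mu)(\F)$.
\end{prop}

We shall obtain these points as limits, in characteristic $p$, of points covered by the next lemma.

\begin{lem}\label{lem:open}
Let $(G,L)\in(\G\times\Gr)(\F)$. If $L$ has type $\mu$ and $(\gamma_G-1)L\subset uL$, then $(G,L)\in M(\mu)(\F)$.
\end{lem}

\begin{proof}
For a $\Z_p$-algebra $R$, $G\in\G(R)$ and $g\in\GL_n(R[u]/ud^h)$, write
$$g^{-1}\varphi(G)\gamma(g)=1+ud\,A,\qquad A\in\Mat_n(R[u]/d^{h-1}).$$
This defines a morphism $\Psi:(G,g)\mapsto A$ of smooth $\Z_p$-schemes. Let $\mathcal A$ be the linear subscheme on which $A_{i'i}$ is divisible by $d^{\mu_{i'}-\mu_i-1}$ for all $i'>i$. Over $\cO$, the condition $\Psi(G,g)\in\mathcal A$ makes $gd^\mu\Lambda$ stable under $\gamma_G$. Over $\F$, our hypothesis says that $L=gu^\mu\Lambda$ with $\Psi(G,g)\in\mathcal A$. It is thus enough to show that $\Psi$ is smooth at $\F$-points, since $(G,g)$ will then lift to an $\cO$-point of $\Psi^{-1}(\mathcal A)$.

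Up to invertible factors, the differential of $\Psi$ is
$$(Z,W)\longmapsto\varphi(Z)+\varphi(G)\gamma(W)\varphi(G)^{-1}-W.$$
Here $Z\in u\Mat_n(\F[[u]])$ and $W\in\Mat_n(\F[[u]])$, and the values lie in $u^2\Mat_n(\F[[u]])$ modulo $u^{h+1}$. Note that $\varphi(G)\equiv1\pmod{u^p}$. Let $C$ be a constant matrix and $m\geq2$.
\begin{itemize}
\item If $m\not\equiv1\pmod p$, the pair $(0,u^{m-1}C)$ maps to $(1-m)u^mC+O(u^{m+1})$.
\item If $m=pi+1$, the pair $(-u^iC,u^{pi-1}C)$ maps to $\eta(0)u^mC+O(u^{m+1})$. This follows from Lemma~\ref{lem:eta}, since $\gamma(u^{pi})=u^{pi}(1+O(u^p))$ and $p\geq3$.
\end{itemize}
As $\eta(0)\neq0$, the differential is surjective.
\end{proof}

\subsection{Cyclic lattices}

Put $v=u^p$, and let $e_1,\dots,e_n$ be the standard basis. We grade $\F((u))^n=\bigoplus_{0\leq m<p}u^m\F((v))^n$ by $\Z/p\Z$.

Let $a\in\Mat_n(\F)$ be diagonal with distinct entries, let $\hbar\in\F$, and let $\xi\in\F[[v]]^n$ be a vector whose coordinates are units. Put
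$$\nabla=\hbar\,v\frac{d}{dv}+a,\qquad\xi_i=\nabla^{i-1}\xi,\qquad L(\hbar,a,\xi)=\bigoplus_{i=1}^n\F[[u]]\,u^{\mu_i}\xi_i.$$
By Vandermonde's formula, the $\xi_i$ form a basis of $\F[[v]]^n$. So $L(\hbar,a,\xi)$ is a graded lattice of type $\mu$. Its part of degree $m$ is $u^m\cL_m$, where
$$\cL_m=\bigoplus_i\F[[v]]\,v^{\mu^{(m)}_i}\xi_i.$$
Because $\mu$ is restricted, the sequence $\mu^{(m)}$ starts at $0$ and increases by at most $1$ at each step. Hence $\cL_m$ contains $v^{n-1}\F[[v]]^n$ and is stable under $v\nabla$.

\begin{lem}\label{lem:Ga}
There is a polynomial map $a\mapsto G_a$ from diagonal matrices over $\F$ to diagonal elements of $\G(\F)$ with the following properties.
\begin{enumerate}
\item Every lattice $L(1,a,\xi)$ is stable under $\gamma_{G_a}$.
\item Every diagonal $G\in\G(\F)$ equals $P^{-1}G_a\gamma(P)$ for some $a$ and some diagonal $P\in H(\F)$.
\end{enumerate}
\end{lem}

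\begin{proof}
On $\F[v]/v^n$, the operator $\gamma-1$ raises valuations. Since $n<p$, its logarithm $\log\gamma$ is defined and is a derivation. Write it as $\theta v^2\,d/dv$ with $\theta(0)=-1$. Take $\hbar=1$. The operator $\exp(\theta v\nabla)$ on $(\F[v]/v^n)^n$ is diagonal and $\gamma$-semilinear. It therefore equals $\varphi(G_a)\circ\gamma$ for a unique $G_a\in\G(\F)$, and $G_a\equiv1-au\pmod{u^2}$. It preserves each $\cL_m$, which gives (1).

For (2), choose $a$ with $G\equiv1-au\pmod{u^2}$. The remaining coefficients are adjusted one by one, using $\gamma(1+cu^i)/(1+cu^i)=1-ic\,u^{i+1}+O(u^{i+2})$ for $1\leq i\leq n-2$.
\end{proof}

Let $V_\lambda$ be the $\F$-span of the $u^ce_i$ with $c<\lambda_i$. It is a complement to $u^\lambda\Lambda$ in $\F((u))^n$. The argument below is a lattice version of the classical fact that a general line bundle of suitable multidegree on a reducible curve has no cohomology (compare \cite[\S2]{Bea}).

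\begin{lem}\label{lem:transv}
Let $\lambda\preceq\mu$. For a Zariski dense set of diagonal matrices $a$, there is $\xi$ such that $\F((u))^n=L(1,a,\xi)\oplus V_\lambda$.
\end{lem}

\begin{proof}
Both spaces are graded, so there is one condition for each degree $m$. Each condition is open on the irreducible variety of triples $(\hbar,a,\xi\bmod v^n)$. Moreover $L(\hbar,a,\xi)=L(1,a/\hbar,\xi)$ when $\hbar\neq0$. It is therefore enough to satisfy each condition separately, with $\hbar=0$.

Fix $m$ and $a$, and put $\nu=\mu^{(m)}$ and $\ell=\lambda^{(m)}$. Let $V$ be the span of the $v^ce_i$ with $c<\ell_i$. Let $\cL$ be the lattice $\cL_m$ for $\hbar=0$ and $\xi=(1,\dots,1)$. As $\xi$ varies, $\cL_m$ runs through the lattices $\tau\cL$, with $\tau\in\GL_n(\F[[v]])$ diagonal.

For a set $S$ of indices, a subscript $S$ denotes intersection with $\F((v))^S$. Consider the map
$$\pi_S:\tau\cL_S\longrightarrow\F((v))^S/V_S.$$
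By Vandermonde's formula, the projection of $\cL$ to the coordinates outside $S$ has colength $\nu_1+\dots+\nu_{n-|S|}$. So the colength of $\cL_S$ is the sum of the $|S|$ largest $\nu_i$. The index $\dim\ker\pi_S-\dim\operatorname{coker}\pi_S$ is $\sum_{i\in S}\ell_i$ minus this colength. Since $\ell\leq\nu$, the index is at most $0$, and it is $0$ when $S$ is the full set.

By semicontinuity, we can choose $\tau$ so that $\dim\ker\pi_S$ is minimal for all $S$ at once. Suppose that $\tau\cL\cap V$ contains a vector $s\neq0$, and let $S$ be the set of its nonzero coordinates. We claim that $Ws\in\tau\cL_S+V_S$ for every diagonal matrix $W$ over $\F((v))$.

If $W$ has entries in $\F[v^{-1}]$, then $Ws\in V_S$. If $W$ has entries in $\F[[v]]$, consider the pencil of maps $x\mapsto(1+zW)x$ from $\tau\cL_S$ to $\F((v))^S/V_S$. Dividing source and target by $v^N\F[[v]]^S$, with $N$ large, makes them finite dimensional without changing kernels or cokernels. By the choice of $\tau$, the rank of the pencil is maximal at $z=0$. Its derivative therefore maps the kernel into the image, which proves the claim.

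The vectors $Ws$ fill $\F((v))^S$. So $\pi_S$ is surjective and not injective, which contradicts the bound on its index. Hence $\tau\cL\cap V=0$. As the total index is $0$, we get $\F((v))^n=\tau\cL\oplus V$.
\end{proof}

\subsection{Correction on the walls}

When $\mu$ is singular, $\gamma_G$ need not act trivially on $L/uL$ for a cyclic lattice $L$, so Lemma~\ref{lem:open} does not apply to it. We repair this now. For a unipotent $U\in\GL_n(\F)$ and $x\in\F((u))$, put $U^x=\exp(x\log U)$. This makes sense because $n<p$.

\begin{lem}\label{lem:sharp}
Let $L=L(1,a,\xi)$ and $G=G_a$. Let $b$ be a homogeneous basis of $L$, and let $U$ be the matrix of $\gamma_G$ on $L/uL$ in this basis. Then $U$ is unipotent, and the lattice $L^\sharp$ with basis $b\,U^{-1/u}$ does not depend on $b$. Moreover $(G,L^\sharp)\in M(\mu)(\F)$.
\end{lem}

\begin{proof}
The matrix $U$ is unipotent because $\gamma_G-1$ raises valuations. Write $b_i=u^{s_i}y_i$ with $0\leq s_i<p$ and $y_i\in\F((v))^n$. The $s_i$ are the residues of the $\mu_i$, in some order. Group the indices into blocks according to the value of $s_i$.

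Call a matrix \emph{negligible} if its diagonal blocks are divisible by $u^p$ and its other blocks by $u^n$. Let $Z$ be negligible, let $U_1,U_2$ be constant, unipotent and block diagonal, and let $x_1,x_2\in u^{-1}\F[[u]]$. Then
\begin{equation}\label{eq:negl}
U_1^{x_1}\,Z\,U_2^{x_2}\in u\Mat_n(\F[[u]]).
\end{equation}
Indeed, on a block of size $r$, the matrix $U_i^{x_i}$ has a pole of order at most $r-1$. We have $p-2(r-1)\geq1$, and $n-(r-1)-(r'-1)\geq1$ for two distinct blocks of sizes $r$ and $r'$.

Consider a family of homogeneous vectors of $L$ of degrees $s_1,\dots,s_n$. The entry $(i',i)$ of its matrix in the basis $b$ is integral and homogeneous of degree $s_i-s_{i'}$. By \eqref{eq:gap}, this matrix is the sum of a constant block diagonal matrix and a negligible one.

\emph{Independence of $b$.} After reordering, another homogeneous basis has the form $b(Q+Z)$, with $Q$ constant, invertible and block diagonal, and $Z$ negligible. In this basis $U$ becomes $U'=Q^{-1}UQ$. By \eqref{eq:negl},
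$$U^{1/u}(Q+Z)U'^{-1/u}\equiv Q\pmod u,$$
so the two bases give the same lattice.

\emph{Triviality modulo $u$.} Put $\varepsilon=\gamma(u)/u$. We have $\gamma_G(b_i)=\varepsilon^{s_i}u^{s_i}\gamma_G(y_i)$, and $u^{s_i}\gamma_G(y_i)$ is a homogeneous vector of $L$. So the matrix of $\gamma_G$ in the basis $b$ is $(U+Z)\varepsilon^s$, where $U$ is block diagonal and $Z$ is negligible. The diagonal matrix $\varepsilon^s$ is scalar on each block. By Lemma~\ref{lem:eta}, the matrix of $\gamma_G$ in the basis $b\,U^{-1/u}$ is
$$\big(U^{-\eta u}+U^{1/u}ZU^{-\gamma(1/u)}\big)\,\varepsilon^s.$$
By \eqref{eq:negl}, it lies in $1+u\Mat_n(\F[[u]])$.

\emph{Type.} Use the basis $b_i=u^{\mu_i}\xi_i$. Since $\gamma_G(\xi_i)\equiv\xi_i\pmod v$, the entry $(U-1)_{i'i}$ vanishes unless $\mu_{i'}\geq\mu_i+p$. Thus $u^\mu(\log U)u^{-\mu}$ is divisible by $u^p$, and $u^\mu U^{-1/u}u^{-\mu}\in\GL_n(\F[[u]])$. So $L^\sharp$ has type $\mu$, and Lemma~\ref{lem:open} applies.
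\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}

The local model is closed and $H$-stable. By Lemma~\ref{lem:Ga}(2), it is thus enough to treat $G=G_a$ for $a$ in a dense set. Choose $a$ and $\xi$ as in Lemma~\ref{lem:transv}, and put $L=L(1,a,\xi)$.

Let $b_i$ be the unique element of $L$ in $u^{\lambda_i}e_i+V_\lambda$. It is homogeneous. The $b_i$ form an $\F$-basis of $L\cap uV_\lambda\simeq L/uL$, hence a basis of $L$. Their matrix is $b=u^\lambda\beta(1/u)$, where $\beta$ is a polynomial matrix with $\beta(0)=1$. The valuation of $\det b$ is $\sum\mu_i=\sum\lambda_i$, so $\det\beta=1$.

For $z\in\F$, let $L_z$ be the lattice with homogeneous basis
$$b_z=u^\lambda\beta(z/u).$$
If $z\neq0$, then $b_z(u)=z^\lambda b(u/z)$. The substitution $u\mapsto u/z$ and the diagonal matrix $z^\lambda$ commute with $\nabla$. Therefore $L_z=L\big(1,a,z^\lambda\xi(v/z^p)\big)$ is again a cyclic lattice.

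The matrix of $\gamma_G$ in the basis $b_z$ has entries in $\F[z]((u))$. It is integral for every $z\neq0$, so its entries lie in $\F[z][[u]]$. Its reduction $U_z$ modulo $u$ is unipotent and polynomial in $z$. We have $U_0=1$, because $G$ is diagonal.

Put $B_z=b_zU_z^{-1/u}\in\GL_n(\F[z][u^{\pm1}])$. By Lemma~\ref{lem:sharp}, $(G,B_z\Lambda)$ lies in $M(\mu)$ for $z\neq0$. In particular $B_z$ and $u^hB_z^{-1}$ are integral for $z\neq0$, hence have entries in $\F[z][u]$. So $z\mapsto B_z\Lambda$ is a morphism from the affine line to $\Gr$. Its value at $z=0$ is $u^\lambda\Lambda$, and $M(\mu)$ is closed. \qed

\subsection{Lifts of tame representations}\label{ssec:end}

\begin{thm}\label{thm:BGK}
Let $p\geq2n-1$, and let $\mu$ be a restricted Hodge type such that each $\mu_j$ satisfies \eqref{eq:gap}. Suppose that $\rhobar$ has an inertial weight $\lambda$ with $\lambda_j\preceq\mu_j$ for all $j$; this holds in particular if $\lambda\uparrow\mu$. Then $\rhobar$ has a crystalline lift of type $\mu$.
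\end{thm}

\begin{proof}
The claim about $\uparrow$ is Lemma~\ref{lem:link}. Since $h/(p-1)<n$, the type $\mu$ is non-resonant. By Theorem~\ref{thm:inertia}, we may enlarge $K$ and assume that $\rhobar$ is the reduction of a sum of crystalline characters of type $\lambda$. The reduction of the Wach module of this sum is a Wach lattice in $D(\rhobar)$. Its matrices $G_j$ are diagonal, and $B_j\Lambda=u^{\lambda'_j}\Lambda$ for some permutation $\lambda'_j$ of $\lambda_j$. It is $\mu$-admissible by Proposition~\ref{prop:fixed}, and Theorem~\ref{thm:crit} gives the lift.
\end{proof}

Over $\Q_p$, Theorem~\ref{thm:nec} provides the converse. For the Steinberg weight the answer takes a simple form.

\begin{cor}\label{cor:St}
Let $p\geq2n-1$ and let $\rhobar:\Gal_{\Q_p}\to\GL_n(\F)$ be tamely ramified. Then $\rhobar$ has a crystalline lift with Hodge--Tate weights $0,p,\dots,(n-1)p$ if and only if $\rhobar|_{I_{\Q_p}}\simeq\tau(\nu,w)$ for some permutation $w$ and some $\nu\in\Z^n$ with $\nu\leq(0,1,\dots,n-1)$.
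\end{cor}

\begin{proof}
Put $\mu=(0,p,\dots,(n-1)p)$. Every $\lambda\uparrow\mu$ has the form $p\nu$. The relation $p\nu\preceq\mu$ is equivalent to $\nu\leq(0,1,\dots,n-1)$. Finally $\tau(p\nu,w)\simeq\tau(\nu,w)$. The corollary follows from Theorem~\ref{thm:nec}, Lemma~\ref{lem:link} and Theorem~\ref{thm:BGK}.
\end{proof}

\begin{rem}
Take $n=4$, $p\geq7$, $\nu=(1,1,1,3)$ and $w$ a $4$-cycle. We find that the irreducible representation $\omega_1\otimes\Ind\omega_4^2$ has a crystalline lift with weights $0,p,2p,3p$. No such lift is induced from a character of $\Gal_{\Q_{p^4}}$, because the digits $(1,1,1,3)$ are not a permutation of $(0,1,2,3)$.
\end{rem}

\end{document}
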